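\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tII}{\widetilde{\mathrm{II}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\title[A tensor maximum principle for viscosity solutions]{Convexity preserving properties and a tensor maximum principle for viscosity solutions}
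\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which notions of convexity are preserved by a fully nonlinear degenerate parabolic equation on a Riemannian manifold. We treat all parallel convex elliptic constraints on the Hessian that involve every direction, including geodesic convexity, $k$-convexity and plurisubharmonicity. We prove that viscosity solutions preserve such a constraint as soon as the operator is tangent to it on smooth functions. On Euclidean spaces and Hadamard manifolds this condition is also necessary. The operator need not be convex, concave or uniformly elliptic, and the sufficiency does not require a sign of the curvature.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\tag{E}\label{E}
\begin{cases}
\partial_t u=F(x,\nabla u,\nabla^2u) &\text{in } M\times(0,\tau),\\
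u(\cdot,0)=u_0 &\text{in } M.
\end{cases}
\end{equation}
Here $M$ is a complete connected Riemannian manifold of dimension $n$ with bounded geometry: its injectivity radius is positive, and the curvature tensor $\Rm$ and each of its covariant derivatives are bounded. The operator $F(x,p,A)$ is smooth and degenerate elliptic, that is, nondecreasing in $A$. We write $F[\varphi]=F(x,\nabla\varphi,\nabla^2\varphi)$. Hamilton-Jacobi equations correspond to $F=-H(x,p)$. Our aim is a single criterion that decides whether a given convexity property of $u_0$ passes to the viscosity solution.

\subsection{Background and motivations}

Liu and Nakayasu \cite{LN} proved that $\partial_tu+H(|\nabla u|)=0$ preserves geodesic convexity in Busemann spaces when $H$ is nondecreasing. They also tested several weaker notions of convexity, and found that the outcome changes with the notion, the space and the sign of $H$. Their stated motivation was to carry the Euclidean theory of convexity for nonlinear equations over to curved spaces. This suggests a general question: given a space, an equation and a notion of convexity, when is that notion preserved? Two methods are available.

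The first compares the values of the solution at several points. It goes back to Korevaar \cite{Ko} and Kennington \cite{Ke}, and was developed for viscosity solutions by Giga, Goto, Ishii and Sato \cite{GGIS} and by Alvarez, Lasry and Lions \cite{ALL}; see \cite{LL} for a recent application. For ordinary convexity in $\R^n$, necessary and sufficient conditions were given by Janson and Tysk \cite{JT} and by Lions and Musiela \cite{LM}. This method needs no regularity, but it relies on describing convexity by an inequality between finitely many points. It is also hard to use in the presence of curvature. For second order equations it has been carried out, for classical solutions, on the sphere \cite{LS} and on locally symmetric spaces of nonnegative curvature \cite{AL}.

The second method differentiates the equation twice and applies the tensor maximum principle of Hamilton \cite{Ha}, or its refinement by Andrews \cite{An}; the microscopic convexity principle \cite{BG} is of this type. It accommodates curvature and general constraints on the Hessian, but it needs smooth solutions. If $F$ is neither convex nor concave, solutions can fail to be $C^2$ even in the uniformly elliptic case \cite{NTV}. Adding a small Laplacian therefore does not in general produce smooth approximations, and on a curved space it may destroy the property one wants to prove.

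We show that the test used in the second method is nevertheless the right one for viscosity solutions.

\subsection{Main results}

Let $S$ be the bundle of symmetric endomorphisms of $TM$, with the inner product $\la A,B\ra=\tr AB$. A \emph{convexity constraint} is a subset $K\subset S$ that is invariant under parallel transport, has nonempty closed convex fibers $K_x$, and satisfies:
\begin{enumerate}
\item[(K1)] if $A\in K_x$ and $B\ge A$, then $B\in K_x$;
\item[(K2)] $\la N_*,\cdot\ra$ is bounded below on $K_x$ for some positive definite $N_*$.
\end{enumerate}
Condition (K2) says that the constraint involves every direction. It is automatic if $K_x\neq S_x$ is $O(n)$-invariant. A function is \emph{$K$-convex} if its Hessian lies in $K$ in the viscosity sense; see Definition \ref{def K}. A \emph{normal} at $A\in\partial K_x$ is an $N\in S_x$ with $\tr N=1$ and $\la N,B-A\ra\ge0$ for all $B\in K_x$. Our criterion is the following \emph{tangency condition}.
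\begin{enumerate}
\item[(TC)] If $\varphi$ is smooth and $\nabla^2\varphi\in K$ near a point $x$, and $N$ is a normal at $\nabla^2\varphi(x)\in\partial K_x$, then
\[
\la N,\nabla^2(F[\varphi])(x)\ra\ge0 .
\]
\end{enumerate}
It says that the Hessian of $\varphi+tF[\varphi]$ does not leave $K$ to first order in $t$. It restricts $F$ only along $\partial K$.

On a general manifold we also use two structure conditions. We ask that for every $R$ there be a constant $C$ such that the following hold for $|p|,|q|\le R$.
\begin{enumerate}
\item[(F1)] $|F(x,0,0)|\le C$ and $|F(x,p,A)-F(x,q,B)|\le C(|p-q|+|A-B|)$.
\item[(F2)] Let $d=d(x,y)$ be less than the injectivity radius, let $P$ be the parallel transport from $x$ to $y$, and let $\alpha\ge1$. If $X(\xi,\xi)-Y(\xi',\xi')\le\alpha|P\xi-\xi'|^2$ for all $\xi,\xi'$, then
\[
F(x,p,X)-F(y,Pp,Y)\le C(\alpha d^2+d).
\]
\end{enumerate}
Condition (F2) is a form of the usual condition for comparison \cite{CIL,AFS}. Both conditions hold for $-H(x,p)$ when $H$ and its first derivatives are bounded for bounded $p$. They also hold for parallel Lipschitz operators $F(A)$, for $\tr(\Sigma\Sigma^*A)$ with $\Sigma$ a bounded Lipschitz field of endomorphisms, and for sums of these.

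\begin{thm}[Main result]\label{thm main}
Let $K$ be a convexity constraint and assume {\rm(TC)}. Suppose that either
\begin{enumerate}
\item[(a)] $M=\R^n$ and $F$ does not depend on $x$, or
\item[(b)] $F$ satisfies {\rm(F1)} and {\rm(F2)}.
\end{enumerate}
Let $u$ be a viscosity solution of \eqref{E} such that, for some $L$,
\begin{equation}\label{lip}
|u(x,t)-u(y,s)|\le L\big(d(x,y)+|t-s|^{1/2}\big)\quad\text{on } M\times[0,\tau].
\end{equation}
If $u_0$ is $K$-convex, then $u(\cdot,t)$ is $K$-convex for all $t\in[0,\tau]$.
\end{thm}

\begin{thm}[Necessity]\label{thm nec}
Let $M$ be a Hadamard manifold, for instance $\R^n$, and let $K$ be a convexity constraint with $0\in K$. If {\rm(TC)} fails, there is a smooth Lipschitz $K$-convex function $u_0$ such that every continuous viscosity solution of \eqref{E} fails to be $K$-convex at all small positive times.
\end{thm}

The modulus \eqref{lip} is the usual one for Lipschitz initial values. To our knowledge, Theorem \ref{thm main} is new even for subharmonicity and uniformly parabolic equations $\partial_tu=F(\nabla^2u)$ in $\R^n$. The conditions it produces need not be convexity conditions on $F$. For example, $\partial_tu=F(\nabla u,\nabla^2u)$ preserves subharmonicity in the plane exactly when $F$, restricted to trace-free Hessians, is a \emph{plurisubharmonic} function of $(u_z,u_{zz})$. For Hamilton-Jacobi equations, (TC) becomes an explicit inequality between $H$ and the curvature, which explains the sign conditions in \cite{LN}.

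We work on smooth manifolds, so we do not recover the results of \cite{LN} in singular spaces. Horizontal convexity and constraints that depend on the gradient are not covered. Quasilinear equations are included in case (a), but (F1) excludes them in case (b).

The proof starts from the idea of \cite{ALL} that the envelope of a supersolution should be a supersolution. Let $w(\cdot,t)$ be the largest $K$-convex function below $u(\cdot,t)$. Formally, $\nabla^2w\in\partial K$ where $w<u$, and (TC) says that $F[w]-\partial_tw$ is a subsolution there of the linear operator $\la N,\nabla^2\,\cdot\,\ra$. Since $F[w]-\partial_tw\le0$ where $w=u$, the maximum principle suggests that $w$ is a supersolution. Then $u\le w$ by comparison, so $u=w$. We thus differentiate the equation of the envelope, which is concave, and never differentiate \eqref{E}.

Three steps make this rigorous. First, $K$ may be singular and degenerate, and we replace it by a smooth uniformly elliptic constraint that almost retains (TC). Second, the Hessian of $w$ jumps across the free boundary, and we show that $F[w]$ still has the correct boundary values there. Third, in a curved space we control the envelope only when $u$ is already close to being $K$-convex. We therefore localize, which costs a logarithm, and conclude by an argument of Osgood type.

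\subsection{Organization of the paper}

Section \ref{sec K} introduces $K$-convex functions. In Section \ref{sec TC} we study (TC) and regularize the constraint. Section \ref{sec visc} contains the facts on viscosity solutions and envelopes that we need. Theorems \ref{thm main} and \ref{thm nec} are proved in Section \ref{sec main}, and Section \ref{sec ex} gives examples. The estimates for the obstacle problem are proved in the Appendix.

\section{Convexity constraints}\label{sec K}

Convexity constraints are convex subequations in the sense of Harvey and Lawson \cite{HL1}, and we use their notion of subsolution.

\begin{defi}[$K$-convexity]\label{def K}
A continuous function $f$ is \emph{$K$-convex} if $\nabla^2\varphi(x)\in K_x$ whenever $\varphi$ is smooth and $f-\varphi$ has a local maximum at $x$.
\end{defi}

\begin{example}
Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $A$. The constraint $\lambda_1\ge0$ gives geodesic convexity, $\lambda_1+\dots+\lambda_k\ge0$ gives $k$-convexity, and $\tr A\geq0$ gives subharmonicity. On a K\"ahler manifold, nonnegativity of the Hermitian part of $A$ gives plurisubharmonicity; see \cite{HL2}. Other examples are the closed G\r{a}rding cones of the elementary symmetric functions, and separate convexity in $\R^n$. The translates $K-cI$ describe semiconvexity and its analogues. They are nontrivial also on closed manifolds, where convex functions are constant.
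\end{example}

We describe $K$ by the function
\[
G(A)=\max\{s\in\R: A-sI\in K_x\},\qquad A\in S_x .
\]
It is finite, concave, nondecreasing, $1$-Lipschitz and parallel. It satisfies $G(A+sI)=G(A)+s$, and $K=\{G\ge0\}$. The normals at $A\in\partial K$ are the supergradients of $G$ at $A$, and they are nonnegative. By averaging over the closure of the holonomy group, we may assume that $N_*$ in (K2) is parallel and has trace one. Then, for a constant $c_*$,
\[
G(A)\le G_*(A):=\la N_*,A\ra+c_* .
\]
Where $G$ is twice differentiable we write $N=DG$ and $\II=-D^2G$. The latter is a nonnegative bilinear form on $S_x$. Both are invariant under translation by multiples of $I$.

We shall often use the theorem of Alexandrov and the lemma of Jensen \cite[Appendix]{CIL}. A locally semiconvex function $f$ is twice differentiable almost everywhere. If it has a local maximum at $x$, then every set of full measure contains points $x_j\to x$ with $\nabla f(x_j)\to0$ and $\nabla^2f(x_j)\le o(1)I$. Consequently, a locally semiconvex function satisfies a subsolution inequality almost everywhere if and only if it does so in the viscosity sense. The same holds for semiconcave functions and supersolution inequalities.

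\section{The tangency condition}\label{sec TC}

In this section we assume (TC). We fix $R\ge1$ and a bounded open set $\Omega\subset M$; in case (a) we may take $\Omega=\R^n$. We consider jets $J=(x,p,A)$ with $x\in\overline\Omega$ and with $|p|,|A|$ bounded in terms of $R$. Constants $C$ depend only on $M,K,F,R$ and $\Omega$. Indices refer to an orthonormal frame, and $F^{kl}=\partial F/\partial A_{kl}$.

\subsection{An algebraic form of the condition}

We call a $3$-tensor $T$ \emph{admissible} at $(x,p)$ if $T=\nabla^3\varphi(x)$ for some $\varphi$ with $\nabla\varphi(x)=p$, and we write $T_k=\nabla_k\nabla^2\varphi\in S_x$. By the Ricci identity, the admissible tensors form a translate of the space of totally symmetric tensors by a contraction of $\Rm$ with $p$. The Hessian $\nabla^2\varphi(x)$ can be prescribed independently of $p$ and $T$.

Let $N=\sum\nu_ie_i\otimes e_i\ge0$ have trace one, with $e_i$ orthonormal. If $\varphi$ has jet $J$ and third derivative $T$ at $x$, the chain rule and the Ricci identities give
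\begin{equation}\label{chain}
\la N,\nabla^2F[\varphi]\ra=F^{kl}\la N,\nabla_k\nabla_l\nabla^2\varphi\ra+Q(J;N,T),
\end{equation}
where $Q(J;N,T)=\sum_i\nu_i\,q(J;e_i,T_{e_i})$ and
\[
q(J;e,X)=D^2F(J)\big[(e,Ae,X),(e,Ae,X)\big]+\la F_p,Xe\ra+\mathcal R(J)(e,e).
\]
Derivatives in $x$ are taken by parallel transport along geodesics. The term $\mathcal R$ is a contraction of $F^{kl}$ with $\Rm\otimes A$ and $\nabla\Rm\otimes p$. The function $Q$ is linear in $N$. With $|T|_N^2=\sum\nu_i|T_{e_i}|^2$ and $J'=(x,p,A')$, we have
\begin{equation}\label{Qest}
\begin{aligned}
|Q(J;N,T)|&\le C(1+|T|_N^2),\\
|Q(J;N,T)-Q(J';N,T)|&\le C|A-A'|(1+|T|_N^2),\\
|Q(J;N,T+T')-Q(J;N,T)|&\le C|T'|(1+|T|_N+|T'|).
\end{aligned}
\end{equation}

\begin{lem}\label{lem alg}
Let $G$ be twice differentiable at $A\in\partial K_x$, let $T$ be admissible at $(x,p)$, and set
\[
\mathcal B=F^{kl}(J)\,\II(T_k,T_l)+Q(J;N,T).
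\]
If $\la N,T_k\ra=0$ for all $k$, then $\mathcal B\ge0$. In general, for $0<\rho<1$,
\begin{equation}\label{mult}
\mathcal B\ge-\rho\Big(1+|T|_N^2+\sum_k\II(T_k,T_k)\Big)-\frac C\rho(1+\tr\II)\sum_k\la N,T_k\ra^2 .
\end{equation}
\end{lem}

\begin{proof}
The operator $N^{ij}\partial_i\partial_j$ maps the homogeneous polynomials of degree $m+2$ onto those of degree $m$. Indeed, its adjoint for the Fischer inner product is multiplication by the nonzero polynomial $N(y,y)$. By compactness, for each $m$ it has a right inverse bounded independently of $N$.

Suppose that $\la N,T_k\ra=0$ for all $k$, and let $\iota>0$. By adjusting the quartic terms in normal coordinates, we find $\varphi$ with jet $J$ and third derivative $T$ at $x$ such that the symmetric part of $\la N,\nabla_k\nabla_l\nabla^2\varphi\ra$ is $\II(T_k,T_l)+\iota\delta_{kl}$. Since $G$ is parallel, Taylor's formula gives
\[
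G\big(\nabla^2\varphi(\exp_xy)\big)=\tfrac\iota2|y|^2+o(|y|^2).
\]
So (TC) applies to $\varphi$. Using \eqref{chain} and letting $\iota\to0$, we get $\mathcal B\ge0$.

In general there is a totally symmetric $T'$ with $\la N,T_k+T'_k\ra=0$ and $|T'|^2\le C\sum\la N,T_k\ra^2$. Apply the first assertion to $T+T'$. Then \eqref{mult} follows from \eqref{Qest}, Young's inequality and the bound $|\II(T_k,T'_l)|^2\le\II(T_k,T_k)(\tr\II)|T'|^2$.
\end{proof}

The next lemma deals with parts of $\partial K$ that ignore some directions. We say that a tensor is \emph{supported on} a subspace $V$ if it lies in a tensor power of $V$.

\begin{lem}\label{lem cyl}
Let $A\in\partial K_x$ and let $V\subset T_xM$ be a subspace. Suppose that $DG(B)$ annihilates $V$ for almost every $B$ near $A$. Then $F_{AA}(x,p,A)(X,X)\ge0$ for every $X\in S_x$ supported on $V$.
\end{lem}

\begin{proof}
By continuity we may assume that $G$ is twice differentiable at $A$. Let $e$ be a unit eigenvector of $N$ with eigenvalue $\nu>0$; then $e\perp V$. Put
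\[
T'_{ijk}=e_iX_{jk}+e_jX_{ik}+e_kX_{ij}.
\]
Near $A$, the function $G$ is constant in each direction $T'_k$, so these directions are annihilated by $\la N,\cdot\ra$ and by $\II$. Also $T'_\xi=\la e,\xi\ra X$ for $\xi$ in the range of $N$. Take an admissible $T$ with $\la N,T_k\ra=0$ and apply Lemma \ref{lem alg} to $T+cT'$. The coefficient of $c^2$ in $\mathcal B$ is $\nu F_{AA}(X,X)$, so it is nonnegative.
\end{proof}

\subsection{Regularization of the constraint}

To absorb errors that are quadratic in the third derivatives, we add a term of Bernstein type to the operator:
\[
F_\sigma(x,p,A)=F(x,p,A)+\sigma|A+(R+1)I|^2 .
\]

\begin{prop}[Smoothing compatible with (TC)]\label{prop smooth}
There is $C_R\ge1$, depending only on $M,K,F,R$ and $\Omega$, such that for every $\rho\in(0,1)$ there is a function $\tG$ on $S$ with the following properties.
\begin{enumerate}
\item[(i)] $\tG$ is smooth, parallel, concave and uniformly elliptic, and $\tr D\tG=1$.
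\item[(ii)] $G-\rho\le\tG\le G_*+1$ everywhere, and $\tG\le G+\rho$ for $|A|\le R$.
\item[(iii)] Let $s\in[0,1]$. Let $w$ be a smooth solution of $\tG(\nabla^2w)=-s$ in an open subset of $\Omega$, with $|\nabla w|,|\nabla^2w|\le R$. Put $\cL=\la D\tG(\nabla^2w),\nabla^2\,\cdot\,\ra$. Then
\[
\cL F_\sigma[w]\ge-C_R\,\sigma\qquad\text{for every }\sigma\ge C_R(\rho+s).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $m=\dim S_x$. For large $\lambda$ we set $\vep=e^{-\lambda\rho^3/2}$ and
\[
G_\lambda(A)=-\frac1\lambda\log\int_{S_x}\exp\Big(-\lambda\Big(G(A+B)+\frac{|B|^2}{2\rho}\Big)\Big)dB,
\qquad
\tG=(1-\vep)G_\lambda+\vep G_* .
\]
In this proof, $o(1)$ refers to the limit $\lambda\to\infty$ with $\rho$ fixed, and is uniform in all other variables. The constants $C$ do not depend on $\rho$ or $\lambda$.

\emph{Step 1: the function $G_\lambda$.} Fix $A$, let $B_0$ minimize $G(A+B)+|B|^2/(2\rho)$, and let $\Psi(B)\ge0$ be this function minus its minimum. Since $D^2\Psi\le1/\rho$ and $G$ is $1$-Lipschitz,
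\begin{equation}\label{Psi}
\frac{|B|^2}{2\rho}-|B|\le\Psi(B)\le\frac{|B-B_0|^2}{2\rho},\qquad|D\Psi|^2\le\frac2\rho\Psi .
\end{equation}
Hence $Z=\int e^{-\lambda\Psi}dB$ satisfies $c(\rho)\lambda^{-m/2}\le Z\le C(\rho)$. It follows that $G-\rho/2-o(1)\le G_\lambda\le G+o(1)$, which gives (ii) for large $\lambda$.

Let $\E$ denote integration against $Z^{-1}e^{-\lambda\Psi}dB$, and evaluate $N$ and $\II$ at $A+B$. The function $G_\lambda$ is smooth and parallel, and $N_\lambda:=DG_\lambda(A)=\E N$. Put
\[
\Pi=-D^2G_\lambda(A)+\lambda N_\lambda\otimes N_\lambda .
\]
We claim that, for all $X\in S_x$,
\begin{align}
\E\big[\II(X,X)+\lambda\la N,X\ra^2\big]&\le\Pi(X,X),\label{Pi1}\\
\E\big[(\tr\II)\la N,X\ra^2\big]&\le(8\rho^2+o(1))\,\Pi(X,X)+o(1)\,\vep|X|^2.\label{Pi2}
\end{align}
By mollification and Fatou's lemma, it suffices to prove these uniformly for smooth concave $1$-Lipschitz functions $G$. In that case \eqref{Pi1} is an identity, obtained by differentiating $e^{-\lambda G_\lambda}$ twice.

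For \eqref{Pi2}, put $y=\la N,X\ra$. Since $\tr\II=m/\rho-\Delta\Psi$, an integration by parts gives
\begin{align*}
\E[y^2\tr\II]&=\frac m\rho\E[y^2]-\lambda\E[y^2|D\Psi|^2]-2\E[y\,\II(X,D\Psi)]\\
&\le\frac m\rho\E[y^2]+\frac12\E[y^2\tr\II]+2\E[|D\Psi|^2\II(X,X)].
\end{align*}
By \eqref{Psi} and \eqref{Pi1}, therefore,
\[
\E[y^2\tr\II]\le\frac{2m}{\rho\lambda}\Pi(X,X)+\frac8\rho\E[\Psi\,\II(X,X)].
\]
The set $\{\Psi\le\rho^3\}$ contributes at most $8\rho^2\Pi(X,X)$ to the last term. A similar integration by parts gives $\int(\tr\II)e^{-\Psi}dB\le\frac m\rho\int e^{-\Psi}dB\le C(\rho)$. So the set $\{\Psi>\rho^3\}$ contributes at most $C(\rho)\lambda^{m/2}\vep^2|X|^2$. This proves \eqref{Pi2}. In the same way, $\{\Psi>\rho^3\}$ has probability $o(1)\vep$.

By \eqref{Pi1}, $G_\lambda$ is concave. Since $\vep N_*\le D\tG\le I$, property (i) follows.

\emph{Step 2: reduction of {\rm(iii)}.} Let $J=(x,p,A)$ be the jet of $w$ at a point and let $T=\nabla^3w$. Put
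\[
\tN=D\tG(A),\qquad\tII=-D^2\tG(A),\qquad W=1+|T|_{\tN}^2+\sum_k\tII(T_k,T_k).
\]
Note that $\vep|T|^2\le CW$. Differentiating the equation gives $\la\tN,T_k\ra=0$ and $\la\tN,\nabla_k\nabla_l\nabla^2w\ra=\tII(T_k,T_l)$. As $A+(R+1)I\ge I$, formula \eqref{chain} for $F_\sigma$ yields
\[
\cL F_\sigma[w]\ge F^{kl}\tII(T_k,T_l)+Q(J;\tN,T)+2\sigma W-C\sigma .
\]
Moreover $\la\tN,T_k\ra=0$ implies $\lambda\la N_\lambda,T_k\ra^2\le4\lambda\vep^2|T|^2=o(1)W$. Thus $\tII(T_k,T_l)$ differs from $(1-\vep)\Pi(T_k,T_l)$ by $o(1)W$. Property (iii) will follow, for large $\lambda$, from the two inequalities
\begin{align}
F^{kl}\Pi(T_k,T_l)+Q(J;N_\lambda,T)&\ge-\big(C(\rho+s)+o(1)\big)W,\label{goal1}\\
\vep\,Q(J;N_*,T)&\ge-\big(C(\rho+s)+o(1)\big)W.\label{goal2}
\end{align}

\emph{Step 3: proof of \eqref{goal1}.} By \eqref{Pi1}, the left side is at least the expectation of
\[
\mathcal B'=F^{kl}(J)\II(T_k,T_l)+Q(J;N,T).
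\]
We always have $\mathcal B'\ge-C(1+|T|^2)$, so $\{\Psi>\rho^3\}$ contributes at least $-o(1)W$.

Almost everywhere on $\{\Psi\le\rho^3\}$ we have $|B|=\rho|D\Psi-N|\le3\rho$. Also $|G(A)|\le\rho+s$ by (ii). Hence the point $A+B-G(A+B)I$ of $\partial K_x$ is within $C(\rho+s)$ of $A$. We apply \eqref{mult} there and use \eqref{Qest} to return to $J$. This gives
\[
\mathcal B'\ge-C(\rho+s)\Big(1+|T|_N^2+\sum_k\II(T_k,T_k)\Big)-\frac C\rho(1+\tr\II)\sum_k\la N,T_k\ra^2 .
\]
Taking the expectation and using \eqref{Pi1} and \eqref{Pi2}, we obtain \eqref{goal1}.

\emph{Step 4: proof of \eqref{goal2}.} Let $V$ be spanned by the eigenvectors of $N_\lambda$ with eigenvalue at most $\vep^{1/2}$. Put $A_0=A+B_0-G(A+B_0)I\in\partial K_x$, so that $|A_0-A|\le C(\rho+s)$. By \eqref{Psi}, $e^{-\lambda\Psi}\ge\vep^{1/4}$ for $|B-B_0|\le\rho^2/2$. So for unit vectors $\xi\in V$,
\[
\int_{|B|\le\rho^2/2}DG(A_0+B)(\xi,\xi)\,dB\le Z\vep^{-1/4}N_\lambda(\xi,\xi)\le C(\rho)\vep^{1/4}.
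\]
It follows that $F_{AA}(x,p,A_0)(X,X)\ge-o(1)|X|^2$ for all $X$ supported on $V$. Otherwise we could pass to a limit of $(x,p,A_0,V,X/|X|)$ along a sequence $\lambda\to\infty$. The integral above would vanish in the limit, contradicting Lemma \ref{lem cyl}.

Let $T^V$ be the orthogonal projection of $T$ onto the totally symmetric tensors supported on $V$. Since $T$ is totally symmetric up to a bounded term,
\[
\vep|T-T^V|^2\le C\vep\big(1+\vep^{-1/2}|T|_{N_\lambda}^2\big)=o(1)W .
\]
The part of $Q(J;N_*,T^V)$ that is quadratic in $T^V$ is $N_*^{ij}F_{AA}(J)(T^V_i,T^V_j)$. By the previous paragraph it is at least $-(C(\rho+s)+o(1))|T|^2$. The remaining part is at least $-C(1+|T|)$. Together with \eqref{Qest} and $\vep|T|^2\le CW$, this proves \eqref{goal2}.
\end{proof}

\section{Viscosity solutions and envelopes}\label{sec visc}

We use the standard notion of viscosity solution \cite{CIL,AFS}. Let $u$ be as in Theorem \ref{thm main}. For small $b>0$ define
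\[
u_\flat(x,t)=\inf_{(y,s)}\Big\{u(y,s)+\frac{d(x,y)^2}{2b}+\frac{|t-s|^2}{2b^3}\Big\},\qquad u^\sharp=-(-u)_\flat .
\]
For a function $z$ of time we write $\partial^hz(t)=(z(t)-z(t-h))/h$.

\begin{lem}[Inf- and sup-convolution]\label{lem conv}
There is $C$, independent of $b$, such that the following hold.
\begin{enumerate}
\item[(i)] $u-Cb\le u_\flat\le u\le u^\sharp\le u+Cb$. The functions $u_\flat$ and $-u^\sharp$ are $C$-Lipschitz in $x$ and $C/b$-Lipschitz in $t$, and their spatial Hessians are at most $(C/b)I$.
\item[(ii)] If $0<h\le b^4$ and $Cb^2\le t-h<t\le\tau-Cb^2$, then
\[
F[u_\flat(\cdot,t)]\le\partial^hu_\flat+Cb,\qquad F[u^\sharp(\cdot,t)]\ge\partial^hu^\sharp-Cb
\]
on $M$, both almost everywhere and in the viscosity sense.
\item[(iii)] There is a semiconvex $\psi$ with $|\psi-u_0|\le Cb$ and $G(\nabla^2\psi)\ge-Cb$ almost everywhere. If $M=\R^n$, then $G(\nabla^2\psi)\ge0$.
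\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{lip}, a minimizer $(y,s)$ satisfies $d:=d(x,y)\le Cb$ and $|t-s|\le Cb^2$. This gives (i).

Let $\varphi$ touch $u_\flat$ from below at $(x,t)$, and let $p$ and $X$ be its spatial gradient and Hessian there. The second variation formula gives
\[
\nabla^2\big(\tfrac12d^2\big)\big((\xi,\xi'),(\xi,\xi')\big)\le|P\xi-\xi'|^2+C_1d^2(|\xi|^2+|\xi'|^2),
\]
with $C_1=0$ in $\R^n$. For $\iota>0$ put $X'=X-(C_1d^2/b+\iota)I$, so that $X'<I/b$. Define
\[
Y(\xi',\xi')=\max_\xi\big\{X'(\xi,\xi)-|P\xi-\xi'|^2/b\big\}.
\]
The maximizer $\xi$ is linear in $\xi'$. We use it in the inequality
\[
u(\exp_y\xi',s')\ge\varphi(\exp_x\xi,s'+t-s)-\frac{d(\exp_x\xi,\exp_y\xi')^2}{2b}-\frac{|t-s|^2}{2b^3}.
\]
The right side touches $u$ from below at $(y,s)$. It has time derivative $\partial_t\varphi$, gradient $Pp$, and Hessian at least $Y-(C_1d^2/b)I$. In case (b), (F1) and (F2) now give $F[\varphi]\le\partial_t\varphi+Cb$ as $\iota\to0$. In case (a) the same follows from $X'\le Y$.

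Thus $F[u_\flat]\le\partial_tu_\flat+Cb$ almost everywhere in space-time. Semiconcavity in $t$ gives $\partial_tu_\flat\le\partial^hu_\flat+h/(2b^3)$. This proves the first inequality of (ii) for almost every $t$, and by stability for every $t$. The second is symmetric. For (iii), apply the same argument to the spatial sup-convolution of $u_0$ and to the operator $G$, which satisfies (F1) and (F2).
\end{proof}

In the next two lemmas, $\tG$ is any function that satisfies Proposition \ref{prop smooth}(i) and $G-1\le\tG\le G_*+1$. It is essential that the constants in the first lemma do not depend on the ellipticity of $\tG$.

\begin{lem}[Obstacle problem]\label{lem obs}
There are $c_0,C>0$, depending only on $M$ and $K$, with the following property. Let $v$ be $L$-Lipschitz on $M$ with $\nabla^2v\le\Lambda I$, where $\Lambda\geq0$. Let $\delta\ge0$ be a smooth function that is bounded together with all its derivatives. Suppose that there are $\mu,\ell>0$ and a locally semiconvex $\psi$ such that
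\[
\tG(\nabla^2\psi)+\delta\ge\mu\ \text{ a.e.},\qquad|\psi-v|\le\ell,\qquad\ell\,\|\Rm\|_{C^1}\le c_0\mu .
\]
Then there is a largest locally semiconvex function $w\le v$ with $\tG(\nabla^2w)+\delta\ge0$ almost everywhere. It is $C^{1,1}$, with
\[
|\nabla w|\le C\Big(L+\frac\ell\mu\|\nabla\delta\|_\infty\Big),\qquad
|\nabla^2w|\le C\Big(1+L+\Lambda+\|\delta\|_\infty+\frac\ell\mu\|\nabla\delta\|_{C^1}\Big).
\]
On $\{w<v\}$ it is smooth and satisfies $\tG(\nabla^2w)+\delta=0$.
\end{lem}

The proof is in the Appendix. The following lemma carries the supersolution inequality across the free boundary. It assumes nothing about the shape of the contact set.

\begin{lem}[Free boundary values]\label{lem fb}
Let $v$ be locally semiconcave on an open set $\Omega$. Let $w\le v$ be $C^{1,1}$ with $|\nabla w|,|\nabla^2w|\le R$, and put $U=\{w<v\}\cap\Omega$. Assume that in $U$ the function $w$ is smooth, $\tG(\nabla^2w)$ is constant, and $\cL F_\sigma[w]$ is bounded below.

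Let $g\in C(\Omega)$. Assume that $F_\sigma[\varphi](x)\le g(x)$ whenever $\varphi$ touches $v$ from below at $x$ and $|\nabla\varphi(x)|,|\nabla^2\varphi(x)|\le R+1$. Then $F_\sigma[w]\le g$ almost everywhere on $\Omega\setminus U$, and
\[
\limsup_{U\ni x\to x_*}F_\sigma[w](x)\le g(x_*)\qquad\text{for all }x_*\in\Omega\cap\partial U .
\]
\end{lem}

\begin{proof}
The first assertion holds at every contact point where $w$ is twice differentiable.

Let $m$ be the upper limit, and suppose that $m>g(x_*)+3\gamma$ with $\gamma>0$. Choose $x_j\in U$ with $x_j\to x_*$ and $F_\sigma[w](x_j)\to m$. Let $y_j$ be a contact point nearest to $x_j$, and let $d_j=d(x_j,y_j)\to0$. The functions
\[
w_j(y)=d_j^{-2}\big(w(\exp_{x_j}d_jy)-w(x_j)-d_j\la\nabla w(x_j),y\ra\big)
\]
are bounded in $C^2$ on the open unit ball. They solve concave uniformly elliptic equations whose coefficients converge smoothly. By the Evans-Krylov and Schauder estimates \cite{CC,GT}, a subsequence converges in $C^\infty_{\rm loc}$ to some $w_\infty$.

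The functions $F_\sigma[w](\exp_{x_j}d_jy)$ then converge in $C^2_{\rm loc}$ to a function $f_\infty\le m$ with $f_\infty(0)=m$ and $\la D\tG(D^2w_\infty),D^2f_\infty\ra\ge0$. The strong maximum principle gives $f_\infty\equiv m$. So for each $\theta\in(0,1/2)$ and large $j$,
\[
F_\sigma[w]\ge m-\gamma\quad\text{on }B_j:=B_{(1-\theta)d_j}(x_j).
\]

We claim that, for a small $a>0$ independent of $\theta$ and for all large $j$,
\begin{equation}\label{hopf}
v-w\ge a\big((1-\theta)^2d_j^2-d(x_j,\cdot)^2\big)\quad\text{on }B_j .
\end{equation}
This holds on $\partial B_j$. If it failed inside, a function $\varphi=w-a\,d(x_j,\cdot)^2+\text{const}$ would touch $v$ from below at a point of $B_j$. Its jet differs from that of $w$ by at most $Ca$. For small $a$ we would get $F_\sigma[\varphi]\ge m-2\gamma>g$ at that point, which is impossible.

On the other hand, $v-w$ is semiconcave near $x_*$, nonnegative, and zero at $y_j$. Hence $v-w\le C\,d(y_j,\cdot)^2$. Evaluate \eqref{hopf} on the geodesic from $x_j$ to $y_j$, at distance $2\theta d_j$ from $y_j$. We obtain $a(2\theta-3\theta^2)\le4C\theta^2$, which is false for small $\theta$.
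\end{proof}

\section{Convexity preserving properties}\label{sec main}

By continuity it suffices to prove Theorem \ref{thm main} for $t<\tau$. We shall use the following consequence of concavity. If $\cL$ is the linearization of $\tG$ at $w$, then
\begin{equation}\label{conc}
\cL(z-w)\ge\tG(\nabla^2z)-\tG(\nabla^2w)
\end{equation}
wherever $z$ and $w$ are twice differentiable.

\subsection{The Euclidean case}

\begin{proof}[Proof of Theorem \ref{thm main} in case {\rm(a)}]
Fix $t_1\in(0,\tau)$. Let $b$ be small, and put $t_0=b$ and $v_t=u_\flat(\cdot,t)$. Constants $C$ do not depend on $b$. Let $\psi$ be given by Lemma \ref{lem conv}(iii). It is at bounded distance from every $v_t$.

For constant $\delta\in(0,1]$, the bounds in Lemma \ref{lem obs} for the obstacles $v_t$ are at most $R=C/b$, whatever $\mu$ and $\tG$ are. Let $C_R$ be as in Proposition \ref{prop smooth}, and set
\[
s_t=2\rho\,e^{5C_R^2(t-t_0)},\qquad\sigma_t=2C_Rs_t .
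\]
Choose $\rho$ so small that $s_{t_1}\le b$ and $\sigma_{t_1}R^2\le b$, and take the corresponding $\tG$. Choose $h\le\min\{b^4,1/(5C_R^2)\}$ dividing $t_1-t_0$. For $t=t_0,t_0+h,\dots,t_1$, let $w_t$ be given by Lemma \ref{lem obs} with obstacle $v_t$, $\delta=s_t$ and $\mu=\rho$.

\emph{Step 1: $w_t$ is an approximate supersolution.} Fix one of these times $t>t_0$, and put
\[
U=\{w_t<v_t\},\qquad f=F_{\sigma_t}[w_t]-\partial^hw_t .
\]
Since $w_{t-h}\le v_{t-h}$, Lemma \ref{lem conv}(ii) and Proposition \ref{prop smooth} show that Lemma \ref{lem fb} applies with $g=(v_t-w_{t-h})/h+Cb$. Thus $f\le Cb$ almost everywhere outside $U$, and $\limsup f\le Cb$ at each point of $\partial U$.

In $U$ the function $f$ is bounded and locally $C^{1,1}$. By Proposition \ref{prop smooth} and \eqref{conc},
\[
\cL f\ge-C_R\sigma_t+\frac{s_t-s_{t-h}}h\ge\frac12C_R^2s_t>0\quad\text{a.e. in }U .
\]
So $f-\iota|x|^2$ has no local maximum in $U$ for small $\iota>0$, and therefore $f\le Cb$ in $U$. We conclude that
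\begin{equation}\label{super}
F[w_t]\le\partial^hw_t+Cb\quad\text{a.e.}
\end{equation}

\emph{Step 2: comparison.} Let $\gamma(t)=\sup(u^\sharp(\cdot,t)-w_t)$, which is finite. Apply Jensen's lemma at a maximum point of $u^\sharp(\cdot,t)-w_t-\iota|x|^2$. The jets of $w_t$ are bounded, so ellipticity, Lemma \ref{lem conv}(ii) and \eqref{super} give
\[
\partial^hu^\sharp\le\partial^hw_t+Cb+o(1)
\]
at that point, as $\iota\to0$. Hence $\gamma(t)\le\gamma(t-h)+Cbh$.

By \eqref{lip} and the maximality of $w_{t_0}$, we have $w_{t_0}\ge\psi-C\sqrt b$, so $\gamma(t_0)\le C\sqrt b$. Therefore
\[
0\le u(\cdot,t_1)-w_{t_1}\le C\sqrt b,\qquad G(\nabla^2w_{t_1})\ge-2b\quad\text{a.e.}
\]
Letting $b\to0$, we see by stability that $u(\cdot,t_1)$ is $K$-convex.
\end{proof}

\subsection{The case of a manifold}

Lemma \ref{lem obs} now contains a genuine smallness condition, so we keep track of how far the solution is from being $K$-convex. Let $\cD(t)$ be the infimum of all $\eta>0$ for which there is a locally semiconvex $\psi$ on $M$ with
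\begin{equation}\label{defect}
|\psi-u(\cdot,t)|\le\eta,\qquad G(\nabla^2\psi)\ge-\eta\quad\text{a.e.}
\end{equation}
Then $\cD(0)=0$ by Lemma \ref{lem conv}(iii), and $|\cD(t)-\cD(s)|\le L|t-s|^{1/2}$. If $\cD(t)=0$, then $u(\cdot,t)$ is $K$-convex by stability.

\begin{prop}[Slow growth of the defect]\label{prop growth}
In case {\rm(b)} there is $\theta\in(0,1)$ such that the following holds for all sufficiently small $\eta>0$. Let $\eta^3\le t_0<t_1\le\tau-\eta^3$ and $t_1-t_0\le1/\log(1/\eta)$. If $\cD<\eta$ on $[t_0,t_1]$ and $\cD(t_0)<\theta\eta$, then $\cD(t_1)\le\eta/4$.
\end{prop}

\begin{proof}
\emph{Step 1: auxiliary functions.} Let $o\in M$, $d=d(o,\cdot)$ and $B_r=B_r(o)$. For small $r$, the function $d^2/2$ is smooth on $B_{5r}$ and its Hessian lies between $I/2$ and $2I$. There is a smooth $\zeta$ supported in $B_{5r}$ with
\[
\zeta=d^2/2\ \text{ on }B_{4r},\qquad0\le\zeta\le13r^2,\qquad|\nabla^2\zeta|\le C_0,
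\]
where $C_0$ does not depend on $r$ or $o$. We fix $r$ so small that also $52r^2\le1$ and $14r^2\|\Rm\|_{C^1}\le c_0/4$, and we put $\theta=r^2/400$.

Choose a smooth $\delta\ge0$ with $\delta=0$ on $B_{3r}$ and $\delta=C_0+1$ outside $B_{4r}$. Choose a smooth $\omega$ with $\omega=0$ on $B_{2r}$ and $\omega=1$ outside $B_{3r}$. We take them to be fixed functions of $d$. Below, constants $C$ do not depend on $o$ or $\eta$, and $\eta$ is taken small independently of $o$.

Put $\kappa=\log(1/\eta)$ and $b=\eta^2$. On $B_{4r}\times[t_0,t_1]$ define
\[
\chi=\eta\kappa^3\exp\big(\kappa^{1/3}(d^2-4r^2)+\kappa(t-t_0)\big),
\]
and extend it by a fixed cutoff so that it is supported in $B_{5r}$. As $\eta\to0$, both $\|\chi(\cdot,t)\|_{C^2}$ and $\|\partial_t\chi\|_\infty$ tend to zero. Moreover
\begin{equation}\label{chi}
\begin{gathered}
\nabla^2\chi\ge\chi I,\quad|\nabla\chi|+|\nabla^2\chi|\le C\kappa^{2/3}\chi\quad\text{on }B_{4r},\\
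\chi\le\theta\eta\ \text{ on }B_r,\qquad\chi\ge\eta\kappa^3\ \text{ on }B_{4r}\setminus B_{2r}.
\end{gathered}
\end{equation}
Let $h\le b^4$ divide $t_1-t_0$, and consider the times $t=t_0,t_0+h,\dots,t_1$. Put $v_t=u_\flat(\cdot,t)+\chi(\cdot,t)$. Since $\partial^h\chi\ge\kappa\chi/2$, Lemma \ref{lem conv}(ii), (F1) and \eqref{chi} give, for $t>t_0$,
\begin{equation}\label{vsuper}
F[v_t]\le\partial^hv_t+Cb\quad\text{in }B_{4r}\text{ in the viscosity sense.}
\end{equation}

\emph{Step 2: the envelopes.} Put $\eta_{t_0}=\theta\eta$, and $\eta_t=\eta$ for $t>t_0$. Let $\psi_t$ satisfy \eqref{defect} with $\eta_t$ in place of $\eta$. For any $\tG\ge G-b$, the function $\psi_t+\zeta$ meets the hypotheses of Lemma \ref{lem obs} for the obstacle $v_t$, with $\mu=1/4$ and $\ell=14r^2$. The resulting functions $w_t$ satisfy $|\nabla w_t|\le C$ and $|\nabla^2w_t|\le R:=C/b$, independently of $\tG$.

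We can therefore choose $\tG$ as follows. Take $C_R$ from Proposition \ref{prop smooth} with $\Omega=B_{3r}$. Fix $\sigma>0$ with $\sigma R^2\le b$ and $C_R\sigma\le b$, and let $\tG$ correspond to $\rho=\sigma/C_R\le b$.

The function $\psi_t'=\psi_t+\chi+4\eta_t\zeta-3\eta_t$ lies below $v_t$. It satisfies $\tG(\nabla^2\psi'_t)+\delta\ge0$ on $M$, and
\begin{equation}\label{margin}
\tG(\nabla^2\psi_t')\ge\chi\quad\text{a.e. in }B_{4r}.
\end{equation}
By the maximality of $w_t$,
\begin{equation}\label{sandwich}
u+\chi-4\eta_t\le\psi_t'\le w_t\le v_t\le u+\chi .
\end{equation}
Maximality also gives $\|w_t-w_{t-h}\|_\infty\le\|v_t-v_{t-h}\|_\infty\le Ch/b$.

\emph{Step 3: $w_t$ is an approximate supersolution in $B_{2r}$.} Fix $t>t_0$, and put
\[
U=B_{3r}\cap\{w_t<v_t\},\qquad f=F_\sigma[w_t]-\partial^hw_t .
\]
By (F1), $|f|\le C/b=C\eta^{-2}$. By Proposition \ref{prop smooth} and \eqref{conc}, $\cL f\ge-b$ almost everywhere in $U$. By \eqref{vsuper}, Lemma \ref{lem fb} applies with $g=(v_t-w_{t-h})/h+Cb$. So $f\le Cb$ almost everywhere on $B_{3r}\setminus U$, and $\limsup f\le Cb$ on $B_{3r}\cap\partial U$.

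We need a barrier that damps the large values of $f$ on $\partial B_{3r}$. Put
\[
Y=1+\frac{w_t-\psi_t'}{4\eta},\qquad Z=b\,\sqrt Y\,e^{5\kappa\omega}.
\]
Both functions are locally semiconcave, and $1\le Y\le2$ by \eqref{sandwich}. By \eqref{conc} and \eqref{margin}, $\cL Y\le-\chi/(4\eta)$ almost everywhere in $U$. Let $|\cdot|_{\tN}$ be the norm defined by $\tN=D\tG(\nabla^2w_t)\le I$. Then
\begin{align*}
\frac{\cL Z}Z&=\frac{\cL Y}{2Y}-\frac{|\nabla Y|_{\tN}^2}{2Y^2}+5\kappa\cL\omega+\Big|\frac{\nabla Y}{2Y}+5\kappa\nabla\omega\Big|_{\tN}^2\\
&\le-\frac\chi{16\eta}+5\kappa|\nabla^2\omega|+50\kappa^2|\nabla\omega|^2 .
\end{align*}
The right side is negative in $B_{2r}$, where $\omega=0$. Elsewhere in $U$ it is at most $-\kappa^3/16+C\kappa^2<0$.

Thus the locally semiconvex function $f-Z+4b\zeta$ satisfies $\cL(f-Z+4b\zeta)\ge b$ almost everywhere in $U$, and it has no local maximum there. On $\partial B_{3r}$ we have $Z\ge\eta^{-3}\ge\sup|f|$. So the upper limit of $f-Z+4b\zeta$ is at most $Cb$ on all of $\partial U$, and hence $f\le Z+Cb$ in $U$. As $Z\le2b$ on $B_{2r}$, inequality \eqref{super} holds almost everywhere in $B_{2r}$.

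\emph{Step 4: comparison.} Let $\gamma(t)$ be the maximum of $(u^\sharp(\cdot,t)-w_t)_+$ over $\overline B_{2r}$. On $\partial B_{2r}$, \eqref{chi} and \eqref{sandwich} give
\[
u^\sharp-w_t\le Cb+4\eta-\eta\kappa^3<0 .
\]
So a positive maximum is attained in the interior. At such a point, Jensen's lemma, Lemma \ref{lem conv}(ii) and \eqref{super} give $\partial^hu^\sharp\le\partial^hw_t+Cb$. Hence $\gamma(t)\le\gamma(t-h)+Cbh$. Also $\gamma(t_0)\le4\theta\eta+Cb$ by \eqref{sandwich}. Using \eqref{chi} and \eqref{sandwich} once more, we find that $w^o:=w_{t_1}$ satisfies
\[
|w^o-u(\cdot,t_1)|\le5\theta\eta,\qquad G(\nabla^2w^o)\ge-b\ \text{ a.e.}\qquad\text{in }B_r(o).
\]

\emph{Step 5: gluing.} We use Richberg's method of taking maxima; see \cite{HLP}. Let $\{o_i\}$ be a maximal $r/2$-separated subset of $M$, and set
\[
\psi(x)=\max\big\{w^{o_i}(x)-20\,\theta\eta\,r^{-2}d(o_i,x)^2:\ x\in B_r(o_i)\big\}.
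\]
Every point is within $r/2$ of some $o_i$, so $|\psi-u(\cdot,t_1)|\le10\theta\eta$. Near $\partial B_r(o_i)$, the $i$th function is below $u(\cdot,t_1)-14\theta\eta$ and does not contribute. So $\psi$ is locally a maximum of finitely many $C^{1,1}$ functions. It is locally semiconvex, and $G(\nabla^2\psi)\ge-b-80\theta\eta/r^2\ge-\eta/4$ almost everywhere. Thus $\cD(t_1)\le\eta/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main} in case {\rm(b)}]
Suppose that $\cD(\bar t)>0$ for some $\bar t<\tau$. For large $j$, let $s_j\le\bar t$ be the first time at which $\cD=\theta^j/2$. Since $\cD(t)\le L\sqrt t$, we have $s_{j+1}\ge\theta^{3j}$ for large $j$.

Take $\eta=\theta^j$, $t_0=s_{j+1}$ and $t_1=s_j$. The conclusion of Proposition \ref{prop growth} fails, since $\cD(t_1)=\eta/2$. All its hypotheses hold except possibly the bound on $t_1-t_0$. Hence
\[
s_j-s_{j+1}>\frac1{j\log(1/\theta)}\qquad\text{for all large }j .
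\]
The right side is not summable, whereas $\sum(s_j-s_{j+1})\le\bar t$. This contradiction shows that $\cD\equiv0$.
\end{proof}

\begin{rmk}\label{rmk nonsmooth}
Smoothness of $F$ and (TC) were used only through Proposition \ref{prop smooth} and Lemma \ref{lem fb}. These were applied on a bounded set of jets, on which $F$ may be changed by at most $b$. So Theorem \ref{thm main} also holds for a continuous $F$ that satisfies (a) or (b) and is a locally uniform limit of smooth degenerate elliptic operators satisfying (TC). In case (a) the approximations should not depend on $x$.
\end{rmk}

\subsection{Necessity of the tangency condition}

\begin{proof}[Proof of Theorem \ref{thm nec}]
Let $\varphi$ be smooth with $\nabla^2\varphi\in K$ on $B_{4r}(x_0)$, where $r$ is small. Let $N$ be a normal at $A=\nabla^2\varphi(x_0)$ with $\la N,\nabla^2F[\varphi](x_0)\ra=-4a<0$. Write $d=d(x_0,\cdot)$.

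Take a cutoff $\omega$ equal to $1$ on $B_{2r}$ and supported in $B_{3r}$. Take a smooth convex Lipschitz function $\beta$ on $[0,\infty)$ that vanishes on $[0,r]$ and has $\beta',\beta''>0$ on $[2r,3r]$. On a Hadamard manifold $\beta(d)$ is convex, and its Hessian is positive definite where $2r\le d\le3r$. Since $0\in K$, the function $u_0=\omega\varphi+\Lambda\beta(d)$ is $K$-convex for large $\Lambda$. It is smooth and Lipschitz, and it equals $\varphi$ on $B_r$.

Let $u$ be a continuous viscosity solution with this initial value. Choose a smooth $\varphi_2$ so that $\Phi=\varphi+tF[\varphi]+t^2\varphi_2$ satisfies $\partial_t\Phi-F[\Phi]=O(t^2)$ on $\overline B_r$. For $z=d^2+C_1t$ we have
\[
\partial_tz^3=3C_1z^2,\qquad|\nabla z^3|+|\nabla^2z^3|\le Cz^2,
\]
with $C$ independent of $C_1$. So for large $C_1$ and a short time, $\Phi+z^3$ is a strict supersolution and $\Phi-z^3$ is a strict subsolution on $B_r$. By continuity they enclose $u$ on the parabolic boundary for a short time. Hence $|u-\Phi|\le z^3$.

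Extend $N$ by radial parallel transport, and let $c_N=\la N,A\ra$. Then $G(B)\le\la N,B\ra-c_N$ in every nearby fiber. The function $\la N,\nabla^2\varphi\ra-c_N$ is nonnegative and vanishes at $x_0$, so it is $O(d^2)$. For a small $c>0$ and all small $t>0$, it follows that
\[
G\big(\nabla^2(\Phi+\tfrac14at\,d^2)\big)\le at-4at+at+o(t)<0\quad\text{on }\{d^2\le ct\}.
\]
On this ball $u-\Phi=O(t^3)$, while $\frac14at\,d^2=\frac14act^2$ on its boundary. So $u(\cdot,t)-\Phi-\frac14at\,d^2$ has an interior maximum, and $u(\cdot,t)$ is not $K$-convex.
\end{proof}

\section{Remarks on particular equations}\label{sec ex}

\subsection{Hamilton-Jacobi equations}

Our sign convention is that $\la\Rm(e,p)p,e\ra$ is the sectional curvature for orthonormal $e,p$.

\begin{prop}\label{prop hj}
For $\partial_tu+H(x,\nabla u)=0$, condition {\rm(TC)} holds if and only if
\begin{equation}\label{hj}
\sum_i\nu_i\Big(H_{xx}(e_i,e_i)+2H_{xp}(e_i,Ae_i)+H_{pp}(Ae_i,Ae_i)+\la\Rm(e_i,H_p)p,e_i\ra\Big)\le0
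\end{equation}
for all $(x,p)$, all $A\in\partial K_x$ and all normals $N=\sum\nu_ie_i\otimes e_i$ at $A$.
\end{prop}

\begin{proof}
For admissible $T$ we have $T_e(\xi,e)=T_\xi(e,e)+\la\Rm(e,\xi)p,e\ra$. So the left side of \eqref{hj} equals $-Q(J;N,T)$ whenever $\la N,T_k\ra=0$ for all $k$. For $\varphi$ as in (TC) these relations hold, because $\la N,\nabla^2\varphi\ra$ has a minimum at $x$. Thus \eqref{hj} implies (TC), by \eqref{chain}.

Conversely, Lemma \ref{lem alg} gives \eqref{hj} wherever $G$ is twice differentiable. Every normal is a convex combination of limits of gradients at such points, and \eqref{hj} is linear in $N$.
\end{proof}

\begin{example}[Geodesic convexity]
For $K=\{A\ge0\}$, inequality \eqref{hj} becomes
\[
H_{xx}(e,e)+\la\Rm(e,H_p)p,e\ra\le0\quad\text{for all }e .
\]
For $H=H(|p|)$ it says that the product of $H'$ and every sectional curvature is nonpositive. So convexity is preserved when $H$ is nondecreasing and the curvature is nonpositive. This is the Riemannian counterpart of the main theorem of \cite{LN}; see also \cite{AF}. It is equally preserved when $H$ is nonincreasing and the curvature is nonnegative. By Remark \ref{rmk nonsmooth}, locally Lipschitz $H$ are allowed in both statements. For $H=\pm|p|$ they reflect Gromov's description of the sign of curvature by equidistant hypersurfaces \cite{Gr}.

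On a symmetric space of noncompact type, let $H$ be invariant and let $p$ lie in a maximal flat subspace $\mathfrak a$. Then $H_p\in\mathfrak a$ and $\la\Rm(e,H_p)p,e\ra=-\sum_\alpha\alpha(p)\alpha(H_p)|e_\alpha|^2$, where $e_\alpha$ are the components of $e$ for the positive roots $\alpha$. So the flow preserves convexity exactly when $\alpha(p)\alpha(H_p)\ge0$ for every root. For $SL(m,\R)/SO(m)$, this says that $H$ is a Schur convex function of the eigenvalues of $p$.
\end{example}

\begin{example}[The Hopf-Lax semigroup]
For $H=|p|^2/2$, the only constraint that can satisfy (TC) is $K=\{A\ge0\}$. Indeed, \eqref{hj} at $p=0$ forces every $A\in\partial K_x$ to be singular. The nonsingular matrices of a fixed signature form a connected set, which therefore lies in $K_x$ or misses it. The positive definite ones lie in $K_x$. If another class did, averaging over $O(n)$ would put $-sI$ in $K_x$ for all $s$, contrary to (K2). This is consistent with the change of sign of the Hamiltonian that \cite{LN} makes when passing to a weaker notion of convexity.
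\end{example}

\begin{example}[Subharmonicity]
Let $n\ge2$ and $K=\{\tr A\ge0\}$, and consider $\partial_tu=H(|\nabla u|)$ with $H(|p|)$ smooth. For trace-free $A$ and unit $\xi$ we have the sharp inequality $|A\xi|^2\le\frac{n-1}n|A|^2$. Hence \eqref{hj} is equivalent to
\[
(n-1)sH''(s)+H'(s)\ge0\quad\text{and}\quad H'(s)\,\mathrm{Ric}\ge0\qquad\text{for all }s>0 .
\]
Here we use that the first inequality implies $H'\ge0$. For convex powers $H$, this is the known propagation of Laplacian bounds by the Hopf-Lax formula \cite{MS}. But $H$ need not be convex. At infinity it may grow as slowly as $s^{(n-2)/(n-1)}$, the exponent of Stein and Weiss \cite{SW}.
\end{example}

\subsection{A second order example}

\begin{prop}
Let $F=F(p,A)$ on $\R^2=\mathbb C$, and let $K=\{\tr A\ge0\}$. Write the restriction of $F$ to trace-free Hessians as $f(u_z,u_{zz})$. Then {\rm(TC)} holds if and only if $f$ is plurisubharmonic on $\mathbb C^2$.
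\end{prop}

\begin{proof}
At a zero minimum of $\Delta\varphi$ we have $\nabla\Delta\varphi=0$ and $F^{kl}\partial_k\partial_l\Delta\varphi\ge0$. By \eqref{chain}, it is therefore enough to test (TC) on harmonic $\varphi$. Then $\phi=\varphi_z$ is holomorphic and $F[\varphi]=f(\phi,\phi')$. The Laplacian of this function is four times the Levi form of $f$ in the direction $(\phi',\phi'')$. At a point with $\phi'\ne0$, the multiples of these directions are dense in $\mathbb C^2$. The remaining points follow by continuity.
\end{proof}

For instance, the degenerate parabolic equation $\partial_tu=\frac14\Delta u+\log(1+|u_{zz}|^2)$ preserves subharmonicity, although its operator is not convex even along $\partial K$. The criterion uses the total symmetry of the third derivatives, which the viscosity solution is not assumed to possess.

\subsection{The constraint has to be convex}

The passage from smooth solutions to viscosity solutions can fail for a nonconvex constraint. In $\R^2$ let $K=\{\lambda_2\ge0\}$, and consider $\partial_tu+|\nabla u|^2/2=0$. Along the characteristics of a smooth solution, the Hessian evolves by $A\mapsto A(I+tA)^{-1}$ and keeps its signature. So smooth solutions preserve $K$.

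Now let $u_0=r\cos3\vartheta$ in polar coordinates. It is Lipschitz and satisfies the constraint in the viscosity sense. Indeed, its Hessian has a zero eigenvalue away from the origin, and no smooth function touches it from above at the origin. At $x=0$, the Hopf-Lax formula has three minimizers $te_1,te_2,te_3$, where the $e_j$ are unit vectors with sum zero. Hence
\[
u(x,t)\le u(0,t)-\max_j\la x,e_j\ra+\frac{|x|^2}{2t}\le u(0,t)-\frac{|x|}2+\frac{|x|^2}{2t}.
\]
So $u(0,t)-|x|^2$ touches $u(\cdot,t)$ from above at the origin, and the constraint is violated for every $t>0$.

\section*{Appendix}

We use the exponential penalization of Berman \cite{Be}. It was applied to envelopes of viscosity supersolutions of the complex Monge-Amp\`ere equation in \cite{GLZ}.

\begin{proof}[Proof of Lemma \ref{lem obs}]
Mollify $v$ in normal charts and use a uniform partition of unity. This gives smooth functions $v_\vep$ with bounded derivatives of all positive orders and
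\[
|v_\vep-v|\le\vep,\qquad|\nabla v_\vep|\le CL,\qquad\nabla^2v_\vep\le C(L+\Lambda)I .
\]
Consider the equation
\begin{equation}\tag{A.1}\label{pen}
\tG(\nabla^2w)+\delta=\beta,\qquad\beta:=e^{(w-v_\vep)/\vep}.
\end{equation}
The function $\psi-\ell-\vep+\vep\log\mu$ is a subsolution. For a large constant $\Lambda_1\ge\mu$ independent of $\vep$, the function $v_\vep+\vep\log\Lambda_1$ is a supersolution above it. We apply the theory of concave uniformly elliptic equations \cite{CC,GT}, on $M$ if it is closed and on an exhaustion by smooth domains otherwise. It gives a smooth solution $w=w_\vep$ between these barriers. By bounded geometry, its derivatives of positive order are bounded. For small $\vep$ we have $\vep\le\ell$ and $|w-\psi|\le2\ell$.

\emph{Uniform estimates.} Let $\cL$ be the linearization of $\tG$ at $w$. By concavity, $\cL(\psi-w)\ge\mu-\beta$ in the viscosity sense. Let $\Theta_1=|\nabla w|$, and let $\Theta_2$ be the largest eigenvalue of $\nabla^2w$. Differentiate \eqref{pen} once or twice in a maximizing direction, extended by radial parallel transport. Using the concavity of $\tG$, the convexity of the exponential and $\tr D\tG=1$, we get
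\[
\cL\Theta_j\ge\frac\beta\vep(\Theta_j-a_j)-b_j
\]
in the sense of smooth lower barriers, where
\begin{align*}
a_1&=CL,& b_1&=\|\nabla\delta\|_\infty+C\|\Rm\|_{C^1}\sup|\nabla w|,\\
a_2&=C(L+\Lambda),& b_2&=\|\nabla^2\delta\|_\infty+C\|\Rm\|_{C^1}\sup\big(|\nabla w|+|\nabla^2w|\big).
\end{align*}
Let $\Lambda_2>b_j/\mu$. Let $\varrho$ be a smooth exhaustion function with bounded gradient and Hessian. At a maximum point of $\Theta_j+\Lambda_2(\psi-w)-\iota\varrho$,
\[
0\ge\beta\Big(\frac{\Theta_j-a_j}\vep-\Lambda_2\Big)+\Lambda_2\mu-b_j-C\iota .
\]
For small $\iota$ this forces $\Theta_j\le a_j+\vep\Lambda_2$ at that point. Letting $\iota\to0$ and then $\Lambda_2\to b_j/\mu$, we obtain
\[
\sup\Theta_j\le a_j+5\ell\,b_j/\mu .
\]
Moreover $G_*(\nabla^2w)\ge-1-\|\delta\|_\infty$ and $N_*$ is positive definite, so
\[
|\nabla^2w|\le C\big(1+\|\delta\|_\infty+(\Theta_2)_+\big).
\]
If $c_0$ is small, the curvature terms can be absorbed, first for $j=1$ and then for $j=2$. This gives the stated bounds for $w_\vep$.

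\emph{The limit.} A subsequence of $w_\vep$ converges locally in $C^1$ to a function $w\le v$ with the same bounds. By stability, $\tG(\nabla^2w)+\delta\ge0$. Equality holds on $\{w<v\}$, since $\beta\to0$ locally uniformly there. On that set $w$ is smooth by the Evans-Krylov theorem.

\emph{Maximality.} Let $z\le v$ be locally semiconvex with $\tG(\nabla^2z)+\delta\ge0$, and let $0<\theta<1$. By concavity,
\[
(1-\theta)z+\theta(\psi-\ell)-\vep+\vep\log(\theta\mu/2)
\]
is a subsolution of \eqref{pen} with margin $\theta\mu/2$. Its difference with $w_\vep$ is bounded above. The maximum principle, with the penalty $\iota\varrho$, shows that it lies below $w_\vep$. Letting $\vep\to0$ and then $\theta\to0$ gives $z\le w$.
\end{proof}

\end{document}
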